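\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title[Estimates on Modulation Spaces by the Energy Method]
{Estimates on Modulation Spaces for Schr\"odinger Evolution Operators
by the Energy Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Kato, Kobayashi and Ito on
modulation spaces for Schr\"odinger equations with potentials of at most
quadratic growth. It rests on a truncation of the modulus of the wave
packet transform, and uses neither the classical flow of the potential
nor interpolation.
\end{abstract}

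\maketitle

\section{Introduction}
This paper is concerned with bounds in the modulation spaces $M^{p,q}$
for the initial value problem
\begin{equation}\label{SE}
\begin{cases}
i\partial_t u(t,x)=-\frac12\Delta u(t,x)+V(t,x)u(t,x),
 &(t,x)\in\re\times\re^n,\\
u(0,x)=u_0(x), &x\in\re^n .
\end{cases}
\end{equation}
By a solution we mean a function $u\in C(\re;L^2(\re^n))$ which
satisfies the equation in the sense of distributions and has
$u(0)=u_0$. The potential $V$ is real valued, and for $m=1$ or $m=2$ we
consider the condition
\begin{itemize}
\item[$(V_m)$] the derivatives $\partial_x^\alpha V$ with
$|\alpha|\le n+1$ are continuous on $\re\times\re^n$, and those with
$m\le|\alpha|\le n+1$ are bounded.
\end{itemize}
We fix $T>0$ and $\varphi_0\in\Sch(\re^n)\setminus\{0\}$, and take as
window the free wave $\varphi(t)=e^{\frac12it\Delta}\varphi_0$.

For $V=0$, estimates on $M^{p,q}$ go back to Wang-Zhao-Guo \cite{WZG},
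B\'enyi-Gr\"ochenig-Okoudjou-Rogers \cite{BGOR} and Wang-Hudzik
\cite{WH}. For growing potentials the following is known.

\begin{theoremA}
(Kato-Kobayashi-Ito \cite[Theorems 1.1 and 1.2]{KKI})
Let $1\le p,q\le\infty$ and $V\in C^\infty(\re\times\re^n)$. Assume
that either
\begin{enumerate}
\item[$(i)$] $\partial_x^\alpha V$ is bounded whenever $|\alpha|\ge2$,
and $p=q$; or
\item[$(ii)$] $\partial_x^\alpha V$ is bounded whenever $|\alpha|\ge1$.
\end{enumerate}
Then the solution of \eqref{SE} obeys
\[
\|u(t)\|_{M^{p,q}_{\varphi(t)}}\le C_T\|u_0\|_{M^{p,q}_{\varphi_0}},
\qquad u_0\in\Sch(\re^n),\quad |t|\le T .
\]
\end{theoremA}

The proof in \cite{KKI} turns \eqref{SE} into a transport equation in
phase space and solves it along the flow of $\dot x=\xi$,
$\dot\xi=-\nabla_xV$. Case $(i)$ needs the global existence of this
flow, its differentiability in the initial point, and Liouville's
theorem. Case $(ii)$ needs, in addition, a comparison of the orbits with
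free ones, separate estimates on $M^{\infty,1}$ and $M^{1,\infty}$, and
complex interpolation with case $(i)$.

The other proofs known to us also depend on the flow. Case $(i)$ can be
deduced from the decay of the phase space kernel of the propagator away
from the graph of the flow (Tataru \cite{Ta}, Koch-Tataru \cite{KT}; see
also Cordero-Gr\"ochenig-Nicola-Rodino \cite{CGNR}).
Cordero-Nicola-Rodino \cite{CNR} obtain both cases, for a much wider
class of rough Hamiltonians, from a parametrix that moves wave packets
along the flow. For further results by these methods see Wei \cite{Wei},
Hamaoka-Kato-Takizawa \cite{HKT}, Odashima-Ito-Kato \cite{OIK} and
Frey-Weng \cite{FW}.

Our aim is a simpler proof of Theorem A. It gives the following slightly
stronger statements.

\begin{theorem}\label{pp}
Assume $(V_2)$. There is $\lambda>0$, depending only on $n$, $V$,
$\varphi_0$ and $T$, such that every solution of \eqref{SE} satisfies
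\[
\|u(t)\|_{M^{p,p}_{\varphi(t)}}\le
e^{\lambda|t|}\|u_0\|_{M^{p,p}_{\varphi_0}},
\qquad 1\le p\le\infty,\quad |t|\le T .
\]
\end{theorem}

\begin{theorem}\label{pq}
Assume $(V_1)$. There is $\lambda>0$, depending only on $n$, $V$,
$\varphi_0$ and $T$, such that every solution of \eqref{SE} satisfies
\[
\|u(t)\|_{M^{p,q}_{\varphi(t)}}\le
e^{\lambda|t|}\|u_0\|_{M^{p,q}_{\varphi_0}},
\qquad 1\le p,q\le\infty,\quad |t|\le T .
\]
\end{theorem}

The idea is as follows. The modulus of the wave packet transform $F$ of
$u$ satisfies a transport inequality $L|F|\le K*|F|$ with
$0\le K\in L^1$. For $\lambda=\|K\|_{L^1}$ the function
$\varepsilon e^{\lambda t}$ satisfies it with equality, so
$G=(|F|-\varepsilon e^{\lambda t})_+$ satisfies it too. But $G$ has
\emph{compact support}, merely because $u\in C(\re;L^2)$. Hence all its
norms are finite, and no decay or regularity of $u$ has to be known in
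advance. Theorem \ref{pp} then follows from one integration by parts,
and Theorem \ref{pq} from one integration along straight lines.

\begin{remark}
The window $\varphi(t)$, and the identity \eqref{transport} below for
$m=2$, are due to Kato-Kobayashi-Ito \cite{KKI}; we derive the identity
again. Dominating the remainder by a convolution is standard (see
\cite{KKI,CNR}), and the idea of leaving a potential with bounded
gradient out of the transport field appears in \cite{CNR}. The
truncation is Stampacchia's device for proving maximum principles (see
\cite[Section 10.2]{Br}), and $L^p$ energy estimates for divergence free
fields are classical (see \cite{DL}). Our contribution is the use of the
last two tools on $|F|$, which we have not found in the literature. We
claim no novelty for the finite smoothness in $(V_m)$; compare
\cite[Remark 1.3]{KKI} and \cite{CNR}.
\end{remark}

Section 2 fixes the notation and collects a few elementary facts. In
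Section 3 we derive the transport inequality and truncate it. Theorems
\ref{pp} and \ref{pq} are proved in Sections 4 and 5, independently of
each other.

\section{Preliminaries}

\subsection{Notations}
We write $\bra{x}=(1+|x|^2)^{1/2}$, $s_+=\max\{s,0\}$ and
$(v,r)=\int_{\re^n}v\,\overline{r}\,dy$. Points of $\re^{2n}$ are
denoted by $z=(x,\xi)$ or $w$, and $*$ is convolution on $\re^{2n}$.
Constants $C$ depend only on $n$, $V$, $\varphi_0$ and $T$.

\subsection{Wave Packet Transform}
Put $\pi(z)v(y)=e^{iy\cdot\xi}v(y-x)$. The wave packet transform of
$v\in L^2(\re^n)$ with window $\phi\in\Sch(\re^n)\setminus\{0\}$ is
\[
W_\phi v(z)=(v,\pi(z)\phi)
=\int_{\re^n}v(y)\overline{\phi(y-x)}e^{-iy\cdot\xi}dy .
\]
It is a Schwartz function if $v$ is, and
\begin{equation}\label{CS}
\|W_\phi v\|_{L^\infty}\le\|\phi\|_{L^2}\|v\|_{L^2}.
\end{equation}
By density, for every $v\in L^2$ it lies in the space $C_0(\re^{2n})$ of
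continuous functions vanishing at infinity.

Plancherel's theorem gives
$(v,r)=c_\phi\int W_\phi v\,\overline{W_\phi r}\,dw$ for $v,r\in L^2$,
where $c_\phi=(2\pi)^{-n}\|\phi\|_{L^2}^{-2}$. Replacing $r$ by
$\pi(z)r$, we get the usual inequality for a change of window (cf.\
\cite[Lemma 11.3.3]{Gr})
\begin{equation}\label{window}
|(v,\pi(z)r)|\le c_\phi\int_{\re^{2n}}|W_\phi v(w)|\,|W_\phi r(w-z)|\,dw .
\end{equation}

\subsection{Modulation Spaces}
For $1\le p,q\le\infty$ we set
\[
\|G\|_{p,q}=\big\|\|G(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi},\qquad
\|v\|_{M^{p,q}_\phi}=\|W_\phi v\|_{p,q},
\]
the value $+\infty$ being allowed. The norm $\|\cdot\|_{p,q}$ is
translation invariant, so Minkowski's inequality gives
\begin{equation}\label{Young}
\|K*G\|_{p,q}\le\|K\|_{L^1}\|G\|_{p,q}.
\end{equation}

\section{Key Lemmas}
It suffices to treat $0\le t\le T$. Indeed, negative times are reached
by passing to $\overline{u(-t)}$, $\overline{\varphi(-t)}$ and
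$V(-t,x)$, because
$|W_{\overline\phi}\,\overline v(x,\xi)|=|W_\phi v(x,-\xi)|$.

Assume $(V_m)$, let $u$ be a solution of \eqref{SE}, and put
\[
F(t,z)=W_{\varphi(t)}[u(t)](z),\qquad
L=\partial_t+\xi\cdot\nabla_x-b(t,x)\cdot\nabla_\xi ,
\]
where $b=\nabla_xV$ if $m=2$, and $b=0$ if $m=1$.

\begin{lemma}\label{ineq}
The function $F$ is of class $C^1$. There is a positive function
$K\in L^1(\re^{2n})$, depending only on $n$, $V$, $\varphi_0$ and $T$,
such that
\[
L|F|\le K*|F|
\]
at every point of $[0,T]\times\re^{2n}$ where $F\neq0$.
\end{lemma}

\begin{proof}
Let $H(t)=-\frac12\Delta_y+V(t,y)$. By \eqref{SE},
\[
(u(t),\chi)=(u_0,\chi)-i\int_0^t(u(s),H(s)\chi)\,ds
\]
for $\chi\in C_c^\infty(\re^n)$. This extends to $\chi\in\Sch(\re^n)$,
since $V(s,y)=O(\bra{y}^2)$ locally uniformly in $s$. The wave packet
$\psi=\pi(z)\varphi(t)$ is a $C^1$ function of $(t,z)$ with values in
$\Sch(\re^n)$. Hence $F=(u,\psi)$ is $C^1$, and
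$iLF=(u,H\psi-iL\psi)$.

With $\varphi$ and its derivatives evaluated at $(t,y-x)$, we have
\begin{align*}
H\psi&=e^{iy\cdot\xi}\big\{-\tfrac12\Delta\varphi-i\xi\cdot\nabla\varphi
 +\big(\tfrac12|\xi|^2+V(t,y)\big)\varphi\big\},\\
iL\psi&=e^{iy\cdot\xi}\big\{i\partial_t\varphi-i\xi\cdot\nabla\varphi
 +(b(t,x)\cdot y)\varphi\big\}.
\end{align*}
Subtracting and using $i\partial_t\varphi=-\frac12\Delta\varphi$, we
obtain
\begin{equation}\label{transport}
iLF=hF+(u(t),\pi(z)r),
\end{equation}
where $h=\frac12|\xi|^2+V(t,x)-b(t,x)\cdot x$ and
\[
r(y)=\rho(y)\varphi(t,y),\qquad
\rho(y)=V(t,x+y)-V(t,x)-b(t,x)\cdot y .
\]
Since $h$ is real, it follows that where $F\ne0$,
\begin{equation}\label{modulus}
L|F|=\operatorname{Re}\big(\overline F\,LF\big)/|F|
\le|(u(t),\pi(z)r)| .
\end{equation}

For both values of $m$, Taylor's formula and $(V_m)$ give
$|\partial^\alpha\rho(y)|\le C\bra{y}^2$ for $|\alpha|\le n+1$,
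uniformly in $(t,x)$. The family $\{\varphi(t)\}_{0\le t\le T}$ is
bounded in $\Sch(\re^n)$. So, for $|\alpha|\le n+1$ and $x'\in\re^n$,
\begin{align*}
\big|\partial_y^\alpha\big\{r(y)\overline{\varphi(t,y-x')}\big\}\big|
&\le C\bra{y}^{-2n-2}\bra{y-x'}^{-n-1}\\
&\le C\bra{y}^{-n-1}\bra{x'}^{-n-1}.
\end{align*}
Taking the Fourier transform in $y$, we find
\[
|W_{\varphi(t)}r(x',\xi')|\le C\bra{x'}^{-n-1}\bra{\xi'}^{-n-1}.
\]
As $c_{\varphi(t)}=c_{\varphi_0}$, the lemma follows from
\eqref{modulus} and \eqref{window} with
$K(x,\xi)=C\bra{x}^{-n-1}\bra{\xi}^{-n-1}$.
\end{proof}

Now let $\lambda=\|K\|_{L^1}$. For $\varepsilon>0$ we define, on
$[0,T]\times\re^{2n}$,
\[
G(t,z)=\big(|F(t,z)|-\varepsilon e^{\lambda t}\big)_+ .
\]

\begin{lemma}\label{trunc}
The function $G$ is continuous and has compact support in
$[0,T]\times\re^{2n}$. On the set where $G>0$ it is of class $C^1$ and
satisfies $LG\le K*G$.
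\end{lemma}

\begin{proof}
By \eqref{CS}, the map $t\mapsto F(t)$ is continuous from the compact
interval $[0,T]$ to $C_0(\re^{2n})$. Hence $F(t,z)\to0$ as
$|z|\to\infty$ uniformly in $t\in[0,T]$, and $G$ has compact support.
Where $G>0$ we have $F\ne0$, so $G$ is $C^1$ there and, by Lemma
\ref{ineq},
\[
LG\le K*|F|-\lambda\varepsilon e^{\lambda t}
=K*\big(|F|-\varepsilon e^{\lambda t}\big)\le K*G .\qedhere
\]
\end{proof}

We have $G\le|F|$, and $G$ increases to $|F|$ as
$\varepsilon\downarrow0$. By monotone convergence, each of the two
theorems is therefore reduced to showing, for the relevant $p$ and $q$,
that
\begin{equation}\label{goal}
\|G(t)\|_{p,q}\le e^{\lambda t}\|G(0)\|_{p,q},\qquad 0\le t\le T .
\end{equation}

\section{Proof of Theorem \ref{pp}}
Let first $1<p<\infty$. Since $s\mapsto s_+^p$ is $C^1$ and $G$ vanishes
near the zeros of $F$, the function $G^p$ is $C^1$. By Lemma \ref{trunc}
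it has compact support, and
\[
\partial_tG^p+\nabla_x\cdot(\xi\,G^p)-\nabla_\xi\cdot(b(t,x)\,G^p)
=L(G^p)\le p\,G^{p-1}(K*G)
\]
everywhere, both sides being zero where $G=0$. We integrate over
$\re^{2n}$. The two divergences disappear, and H\"older's inequality and
\eqref{Young} give
\[
\frac{d}{dt}\|G(t)\|_{L^p}^p
\le p\,\|G(t)\|_{L^p}^{p-1}\|K*G(t)\|_{L^p}
\le p\lambda\|G(t)\|_{L^p}^p .
\]
This proves \eqref{goal} for $1<p=q<\infty$. Since $\lambda$ does not
depend on $p$, and $G(t)$ and $G(0)$ are continuous with compact
support, we may let $p\to1$ and $p\to\infty$ in \eqref{goal}.
\hfill$\square$

\section{Proof of Theorem \ref{pq}}
Here $L=\partial_t+\xi\cdot\nabla_x$. Fix $(x,\xi)$. The function
$g(s)=G(s,x+s\xi,\xi)$ is continuous and nonnegative, and by Lemma
\ref{trunc} we have $g'(s)\le(K*G)(s,x+s\xi,\xi)$ wherever $g(s)>0$.
Integrating up to $t$ from the last zero of $g$ in $[0,t]$, or from $0$
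if there is none, and using $K*G\ge0$, we get
\[
G(t,x+t\xi,\xi)\le G(0,x,\xi)+\int_0^t(K*G)(s,x+s\xi,\xi)\,ds .
\]
For fixed $\xi$ the substitution $x\mapsto x+s\xi$ is a translation, so
it preserves $\|\cdot\|_{p,q}$ for all $1\le p,q\le\infty$. Thus
Minkowski's inequality and \eqref{Young} give
\[
\|G(t)\|_{p,q}\le\|G(0)\|_{p,q}+\lambda\int_0^t\|G(s)\|_{p,q}\,ds .
\]
Since $G$ is continuous with compact support, $\|G(t)\|_{p,q}$ is finite
and continuous in $t$. Hence \eqref{goal} follows from Gronwall's
inequality.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BGOR}
\'A. B\'enyi, K. Gr\"ochenig, K. Okoudjou and L. G. Rogers,
\emph{Unimodular Fourier multipliers for modulation spaces},
J. Funct. Anal. 246 (2007), 366--384.

\bibitem{Br}
H. Brezis,
\emph{Functional Analysis, Sobolev Spaces and Partial Differential
Equations}, Springer, 2011.

\bibitem{CGNR}
E. Cordero, K. Gr\"ochenig, F. Nicola and L. Rodino,
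\emph{Wiener algebras of Fourier integral operators},
J. Math. Pures Appl. 99 (2013), 219--233.

\bibitem{CNR}
E. Cordero, F. Nicola and L. Rodino,
\emph{Schr\"odinger equations with rough Hamiltonians},
Discrete Contin. Dyn. Syst. 35 (2015), 4805--4821; arXiv:1312.7791.

\bibitem{DL}
R. J. DiPerna and P.-L. Lions,
\emph{Ordinary differential equations, transport theory and Sobolev
spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem{FW}
D. Frey and S. Weng,
\emph{On the well-posedness of magnetic Schr\"odinger equations with
unbounded potentials}, arXiv:2603.21962.

\bibitem{Gr}
K. Gr\"ochenig,
\emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{HKT}
K. Hamaoka, K. Kato and S. Takizawa,
\emph{Remarks on estimates in modulation spaces and Wiener amalgam
spaces for Schr\"odinger equations with sub-quadratic potentials},
J. Math. Anal. Appl. 547 (2025), Paper No. 129312.

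\bibitem{KKI}
K. Kato, M. Kobayashi and S. Ito,
\emph{Estimates on modulation spaces for Schr\"odinger evolution
operators with quadratic and sub-quadratic potentials},
J. Funct. Anal. 266 (2014), 733--753; arXiv:1212.5710.

\bibitem{KT}
H. Koch and D. Tataru,
\emph{Dispersive estimates for principally normal pseudodifferential
operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.

\bibitem{OIK}
Y. Odashima, S. Ito and K. Kato,
\emph{Remarks on estimates in modulation spaces and Wiener-amalgam
spaces for Schr\"odinger evolution operators with perturbed harmonic
oscillators}, arXiv:2612.40284.

\bibitem{Ta}
D. Tataru,
\emph{Phase space transforms and microlocal analysis}, in: Phase Space
Analysis of Partial Differential Equations, Vol. II, Scuola Norm. Sup.,
Pisa, 2004, 505--524.

\bibitem{WH}
B. Wang and H. Hudzik,
\emph{The global Cauchy problem for the NLS and NLKG with small rough
data}, J. Differential Equations 232 (2007), 36--73.

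\bibitem{WZG}
B. Wang, L. Zhao and B. Guo,
\emph{Isometric decomposition operators, function spaces
$E^\lambda_{p,q}$ and applications to nonlinear evolution equations},
J. Funct. Anal. 233 (2006), 1--39.

\bibitem{Wei}
W. Wei,
\emph{Modulation space estimates for Schr\"odinger type equations with
time-dependent potentials}, Czechoslovak Math. J. 64 (2014), 539--566.

\end{thebibliography}

\end{document}
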